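\documentclass[aps,twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact driving rate laws for avalanche exponents in the thermally activated random field Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the dependence on driving rate $r$ and temperature $T$ of the exponent $\alpha$ fitted to the signals of the step-driven random field Ising model. For fast driving we prove that $\alpha-1\simeq c/\ln (Nr/\sigma)$ for $N$ spins with disorder $\sigma$ in any dimension, with $c=3/2$ at $T=0$ and $c=2$ at fixed $T>0$. For slow driving at low temperature we obtain the signal distribution of the mean-field model exactly. At and below the critical disorder its exponent rises with $r$ from $3/2$ to the adiabatic value, which it approaches linearly in $T\ln r$. The mean-field exponent is therefore non-monotonic in $r$. The rising branch is caused by the splitting of avalanches, and the falling branch needs no correlations between them.
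\end{abstract}

\maketitle

Disordered materials usually cross a first-order phase transition in jerks. Magnets and martensites move from one metastable state to the next in avalanches, and the recorded signals often follow power laws over several decades \cite{Sethna1993,Bertotti1994,PR2004}. The exponents are used to assign materials to universality classes. They are, however, measured at a finite driving rate $r$ and temperature $T$, and they depend on both.

P\'erez-Reche \emph{et al.} \cite{PR2004} recorded acoustic emission in two shape-memory alloys and found exponents that vary as $\ln r$, falling in the more athermal alloy and rising in the other. They proposed that one non-monotonic curve underlies both cases. Overlap of avalanches would lower the exponent at high rates, and merging by thermal activation would lower it at low rates. Simulations of the three-dimensional random field Ising model (RFIM) showed such a curve, and the logarithm was tentatively attributed to correlations between avalanches. To our knowledge, neither branch has since been derived for this dynamics.

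In this Letter we derive both. The falling branch is obtained in every dimension, at every disorder and at zero or positive temperature. The rising branch is reduced, on any lattice, to a geometrical construction, which we solve in mean field. The two branches together prove the non-monotonic behaviour in the mean-field model.

The system consists of $N$ spins $S_i=\pm1$ with symmetric couplings $J_{ij}\ge0$ such that $J_{ii}=0$ and $\sum_jJ_{ij}\le K$. The cubic lattice has $K=6J$. The random fields $h_i$ are independent, with a centred Gaussian density $\rho$ of standard deviation $\sigma$. We write $\phi_i=\sum_jJ_{ij}S_j$. A down spin becomes unstable when the applied field $H$ reaches its threshold $b_i=-h_i-\phi_i$.

We use the dynamics of Ref.~\cite{PR2004}, with flips allowed only towards the new phase. The sweep starts at $H=-\infty$ with all spins down. In each step $H$ increases by $r$, and every down spin then flips independently with probability $p(H-b_i)$, where
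\[
p(z)=\min(1,e^{2z/T}).
\]
Unstable spins are then flipped until none is left. Since a flip can only lower the other thresholds, the outcome of this relaxation does not depend on its order. The signal size $s$ is the total number of flips in the step. It is convenient to define a field $D\ge 0$ by
\begin{equation}
e^{-2D/T}+e^{-2r/T}=1,
\label{D}
\end{equation}
with $D=0$ at $T=0$. For $r\ll T$ one has $D\simeq(T/2)\ln(T/2r)$.

The exponent $\alpha$ is the maximum likelihood fit of a pure power law to all signals of the sweep with $s\ge s_1$, where $s_1\ge2$. It solves
\begin{equation}
\langle\ln s\rangle_{s\ge s_1}=\frac{\sum_{s\ge s_1}s^{-\alpha}\ln s}{\sum_{s\ge s_1}s^{-\alpha}} .
\label{ML}
\end{equation}
The right side decreases with $\alpha$. It equals $1/(\alpha-1)+O(1)$ as $\alpha\to1$, and $\ln s_1+1/(\alpha-1)+o(1)$ as $s_1\to\infty$. We obtain four results.

(I) \emph{Fast driving, any lattice.} Let $L=\ln(Nr/\sigma)$ and $w=(T/\sigma)\sqrt{L/2}$. Fix $\sigma$, $K$, $s_1$ and an upper bound on $T$. If $L\to\infty$ with $r\le\sigma$, then in probability, and uniformly in the couplings,
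\begin{equation}
\alpha=1+\frac{c(w)+o(1)}{L},
\label{fast}
\end{equation}
where
\[
c(w)=\begin{cases}3/2,& w\le1,\\[2pt] \dfrac{6w^2}{(w+1)(3w-1)},& w>1.\end{cases}
\]

(II) \emph{Slow driving, any lattice.} Starting with all spins down, repeatedly reverse the down spin of lowest threshold. Label the spins $j=1,\dots,N$ in this order, let $H_j$ be the threshold of spin $j$ at its turn, and put
\[
M_j=\max_{l\le j}H_l,\qquad R_j=M_j-H_j .
\]
Let $T\to0$ at fixed $N$ and fixed $D>0$. For almost every disorder, with probability tending to one, the signals are the blocks obtained by cutting this list before every $j$ with $R_j<D$.

The next two results concern the mean-field model, $J_{ij}=J/N$. Each flip then lowers all other thresholds by $\kappa=2J/N$. Define
\[
m(y)=2J\rho(y),\qquad {\cal H}(y)=y+J-2J\int_{-\infty}^y\rho ,
\]
and let $\Omega$ be the set of $y$ at which $m(y)<1$ and ${\cal H}$ exceeds all its earlier values. For $\sigma\ge\sigma_c=J\sqrt{2/\pi}$ this is the whole line, up to one point. For $\sigma<\sigma_c$ it is the complement of an interval $[y_-,y_+]$, with $m(y_-)=1$, $m(y_+)<1$ and ${\cal H}(y_+)={\cal H}(y_-)$.

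(III) \emph{Exact distribution.} Let $N\to\infty$ and $T/\kappa\to0$, at arbitrary relative speeds, with $\varepsilon=D/\kappa>0$ fixed. The number of signals of size $s\ge2$, divided by $N$, converges in probability to
\begin{align}
n(s)=\int_\Omega &dy\,\rho(y)\,(1-m)\nonumber\\
&\times\int_{[0,\varepsilon)}dW_m(R)\,P_m(s-1;R+1-\varepsilon).
\label{exact}
\end{align}
Here $m=m(y)$ and
\begin{align}
W_m(R)&=\sum_{0\le l\le R}\frac{[m(l-R)]^l}{l!}\,e^{m(R-l)},\label{W}\\
P_m(n;z)&=\frac{z(z+n)^{n-1}m^n}{n!}\,e^{-m(z+n)}.\label{P}
\end{align}
We set $P_m=0$ for $z\le0$, and $dW_m$ includes a unit atom at $R=0$. The fitted exponent converges to that of $n(s)$.

(IV) \emph{The rising branch.} Put $a=1$ if $\sigma<\sigma_c$ and $a=1/2$ if $\sigma=\sigma_c$. Then $\alpha_0=2+a/2$ is the known adiabatic exponent, $5/2$ or $9/4$ \cite{Hemmer1992,Dahmen1996}. Let $s_1\to\infty$ with
\[
x=\frac{2\varepsilon}{\sqrt{s_1}}\simeq\frac{T}{\kappa\sqrt{s_1}}\ln\frac{T}{2r}
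\]
fixed and positive. The exponent of $n(s)$ tends to $\alpha_*(x)$, given by
\begin{equation}
\frac1{\alpha_*-1}=\frac{\int_1^\infty \nu^{-\alpha_0}G(x/\sqrt\nu)\ln\nu\,d\nu}{\int_1^\infty \nu^{-\alpha_0}G(x/\sqrt\nu)\,d\nu},
\label{scal}
\end{equation}
with $G(z)=\int_0^\infty t^ae^{-zt-t^2/2}dt$. The function $\alpha_*$ decreases strictly from $\alpha_0$ to $3/2$ as $x$ goes from $0$ to $\infty$, and
\begin{equation}
\alpha_*=\alpha_0-C_ax+O(x^2),
\label{log}
\end{equation}
where
\begin{align*}
C_1&=\tfrac9{32}\sqrt{\pi/2}\approx0.35,\\
C_{1/2}&=\tfrac{25\sqrt2}{98}\,\Gamma(\tfrac54)/\Gamma(\tfrac34)\approx0.27 .
\end{align*}

Non-monotonicity follows. Take $\sigma\le\sigma_c$ and any $\eta>0$. Choose $s_1$ large, and then $T/\kappa$ small and $N$ large. By (III) and (IV), a large and a small value of $x$ give rates $r_1<r_2\ll\kappa$ with exponents within $\eta$ of $3/2$ and $\alpha_0$. By (I), a rate $r_3\gg\kappa$ gives an exponent within $\eta$ of $1$. All three statements hold at the same positive temperature, with probability above $1-\eta$.

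These results attach a definite variable to each ratio of time scales in Ref.~\cite{PR2004}. Overlap is measured by $Nr/\sigma$, the number of spins that the drive reverses in one step. Activation is measured by $D$, since a barrier is crossed before the drive removes it when the spin is within about $D$ of its threshold. Adiabatic avalanches start where $R_j=0$, so by (II) activation only adds cuts. At low temperature it splits avalanches and never merges them. The mean-field exponent falls nevertheless: small avalanches dissolve into single flips, and the remaining signals come from the nearly critical part of the loop.

To prove (I), we first consider a free spin, with $\phi_i=0$. It is still down after the step at field $H$ with probability $\Pi(H+h)$, where
\[
\Pi(z)=\prod_{l\ge0}[1-p(z-lr)] .
\]
This function decreases from 1 to 0, so we can write $\Pi(z)=\Pr(Y>z+D)$ for a random variable $Y$. At $T=0$ one has $Y=0$. For $T>0$, Eq.~(\ref{D}) gives $\sum_le^{2(z-lr)/T}=e^{2(z+D)/T}$, and hence
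\begin{equation}
1-\exp(-e^{2y/T})\le\Pr(Y\le y)\le e^{2y/T}.
\label{Y}
\end{equation}
Put $H'=H+D$. Averaged over $h$, the spin is up with probability $F(H')=\Pr(Y-h\le H')$, and $F$ has density $f(H')=\mathbb{E}\rho(H'-Y)$. Introduce $u=H'/(\sigma\sqrt{2L})$ and the convex function
\[
\psi(u)=\begin{cases}u^2,&u\ge-1/w,\\ 2|u|/w-1/w^2,&u<-1/w.\end{cases}
\]
We claim that
\begin{align}
F&\le e^{-L\psi} &&(u\le0),\label{e1}\\
1-F&\le\Gamma(1+TH'/2\sigma^2)\,e^{-L\psi} &&(u\ge0),\label{e2}\\
\sigma f&\ge e^{-L\psi-O(\sqrt L)} &&(\psi\le2).\label{e3}
\end{align}
Indeed, Eq.~(\ref{Y}) gives $F\le e^{\lambda H'+\lambda^2\sigma^2/2}$ for $0\le\lambda\le2/T$, and the best $\lambda$ yields (\ref{e1}). It also gives $\mathbb{E}e^{\lambda Y}\le\Gamma(1+\lambda T/2)$, and the Chernoff bound with $\lambda=H'/\sigma^2$ yields (\ref{e2}). Finally, it gives $\Pr(y-T<Y\le y)\ge0.49\,e^{2y/T}$ for $y\le0$. Keeping only this interval in $f$, with $y=\min(0,H'+2\sigma^2/T)$, yields (\ref{e3}). At $T=0$ all three bounds are immediate. Since $|\psi'|\le2\sqrt\psi$, a bounded shift of $H'$ changes $L\psi$ by only $O(1+\sqrt{L\psi})$.

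We now restore the couplings. Let $A$ be the number of signals with $s\ge s_1$ and $B$ the sum of their logarithms. There are $Q=\sigma\sqrt{2L}/r$ steps per unit of $u$. Let $\ell$ be the length of the interval $\psi<1$, and $I=\int(1-\psi)_+du$. We shall show that
\begin{equation}
A/(Q\ell)\to1,\qquad B/(QLI)\to1
\label{AB}
\end{equation}
in probability. Convexity and $\psi(0)=0$ imply that $I\ge\ell/2$, and that the interval $\psi<\lambda$ has length at most $\lambda\ell$ for $\lambda\ge1$ and at least $\lambda\ell$ for $\lambda\le1$. This makes the estimates below uniform in $w$.

For the upper bound, note that $|\phi_i|\le K$. With the same random numbers, spin $i$ therefore flips no earlier than a free spin with field $h_i+K$, and no later than one with field $h_i-K$. Group the steps into blocks of $\lceil\sigma/r\rceil$ and fix a small $\eta>0$. By (\ref{e1}) and (\ref{e2}), the mean size per step in the block at $u$ obeys
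\[
\mu\le\exp\{L[1+\eta-(1-\eta)\psi(u)]\}
\]
for all $u$, once $L$ is large. On average, each step of the block contributes at most $\min(1,\mu)$ to $A$ and, by Jensen's inequality, at most $\ln(1+\mu)$ to $B$. Summing over blocks gives $\mathbb{E}A\le Q\ell\,[1+O(\eta)]$ and $\mathbb{E}B\le QLI\,[1+O(\eta)]$.

For the lower bound, take a step with $\psi(u)<1-\eta$ and condition on the configurations at the end of all earlier steps. This history constrains each spin that is still down only through its own survival, so the fields of these spins remain independent. Because $\phi_i$ never decreases, the survival probability at given $h_i$ lies between $\Pi(H-r+h_i+\phi_i)$ and $\Pi(H-r+h_i-K)$, where $\phi_i$ is the current value. Each down spin therefore flips, independently, with probability at least
\[
\frac{F(H'+\phi_i)-F(H'+\phi_i-r)}{1-F(H'-r-K)} .
\]
The number of down spins is at least a binomial variable of mean $N[1-F(H'-r+K)]$. By (\ref{e3}) and $N\ge e^L$, this mean diverges. By (\ref{e2}) and (\ref{e3}),
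\[
\frac{1-F(H'-r+K)}{1-F(H'-r-K)}\ge e^{-o(L)} .
\]
Using (\ref{e3}) once more, the conditional mean number of flips is at least $e^{L(1-\psi)-o(L)}$ with probability tending to one. Chebyshev's inequality then gives $\ln s\ge L(1-\psi)-o(L)$ with probability tending to one, uniformly over these steps. By Markov's inequality only a vanishing fraction of them fail. Thus $A\ge Q\ell\,[1-O(\eta)]$ and $B\ge QLI\,[1-O(\eta)]$ in probability.

A lower bound in probability and a matching upper bound in mean imply (\ref{AB}). Hence $\langle\ln s\rangle\simeq LI/\ell$, and Eq.~(\ref{ML}) gives (\ref{fast}) with $c=\ell/I$. For $w\le1$ one has $\ell=2$ and $I=4/3$. For $w>1$,
\[
\ell=\frac{(w+1)^2}{2w},\qquad I=\frac{(w+1)^3(3w-1)}{12w^3}.
\]
This proves (I).

We prove (II) by induction on the signals. Almost surely there are no ties between thresholds and no $R_j$ equals $D$. Suppose that exactly the spins $1,\dots,j-1$ are up, that $R_j<D$, and that
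\begin{equation}
M_{j-1}-D-o(1)\le H\le M_j-D+o(1).
\label{ind}
\end{equation}
This holds initially, with $M_0=-\infty$. The thresholds do not change until the next flip. The total probability that spin $j$ flips at fields up to $H$ is at most $e^{2(H+D-H_j)/T}$, which vanishes for $H\le H_j-D-\eta$. For $H\ge H_j-D+\eta$, with $0<\eta<D$, the mean field interval that it waits is at most
\begin{equation}
re^{2(D-\eta)/T}\le(r+T/2)\,e^{-2\eta/T}\to0 .
\label{wait}
\end{equation}
Spin $j$ thus flips at $M_j-D+o(1)$, which is below $H_j$. Up to that field, the probabilities of the other down spins add up to $Z_j$ times that of spin $j$, where
\[
Z_j=\sum_{l>j}e^{-2(b_l-H_j)/T}.
\]
The probability that one of them is activated earlier, or in the same step, is at most $Z_j$, and $Z_j\to0$.

We may perform the ensuing relaxation in the order of the list. It reverses the successive spins $l>j$ as long as $H_l<M_j-D$, that is, as long as $R_l>D$. It stops at the first $l$ with $R_l<D$, and (\ref{ind}) then holds for that $l$. This proves (II).

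In the mean-field model the list is simply the order of increasing $y_j=-h_j$, and $H_j=y_j-\kappa(j-1)+\text{const}$. Therefore
\begin{equation}
R_{j+1}=\max[0,\;R_j+\kappa-(y_{j+1}-y_j)] .
\label{lindley}
\end{equation}
To prove (III), we first count the blocks defined in (II) and then show that they are the signals, whichever limit is taken first.

Let $j/N\to\int_{-\infty}^y\rho$ with $y\in\Omega$. The variables $U_l=\int_{-\infty}^{y_l}\rho$ are uniform order statistics, whose spacings are independent exponential variables divided by their sum. Near $j$, the spacings $(y_{l+1}-y_l)/\kappa$ therefore converge to independent exponential variables of rate $m=m(y)$. By the definition of $\Omega$, there is a $c_0>0$ such that $y-y'\ge(1+2c_0)\,2J\int_{y'}^y\rho$ for all $y'<y$, and this remains true near $y$. The strong law of large numbers for the spacings then gives
\begin{equation}
H_l\le H_j-c_0\kappa\,(j-l)\quad\text{for all } l<j-l_0,
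\label{drift}
\end{equation}
with a probability that approaches one as $l_0\to\infty$, uniformly for large $N$.

Distant spins thus do not affect $R_j$. By (\ref{lindley}), $R_j/\kappa$ converges to the stationary waiting time in a queue with Poisson arrivals of rate $m<1$ and unit service time. Its distribution function is $(1-m)W_m(R)$, where $W_m$ vanishes for $R<0$ and satisfies
\begin{equation}
W_m(R)=1+m\int_{R-1}^RW_m(R')\,dR'\quad(R\ge0).
\label{PK}
\end{equation}
This is the Pollaczek--Khinchine equation, and (\ref{W}) is Erlang's solution of it \cite{Takacs1967}.

A block starts at $j$ when $R=R_j/\kappa<\varepsilon$. Put $z=R+1-\varepsilon$. If $z\le0$, the block is a single spin. Otherwise it contains $n$ further spins, where $n$ is the first integer such that exactly $n$ points of the subsequent Poisson process lie in $[0,z+n]$. The ballot theorem \cite{Takacs1967} states that, given $n$ points in this interval, $n$ is the first such integer with probability $z/(z+n)$. Multiplying by the Poisson weight gives (\ref{P}). Integration over $R$ and $y$ gives (\ref{exact}) as the mean number of blocks per spin in $\Omega$. Macroscopically separated spins depend on disjoint sets of spacings in the limit, so the variance vanishes.

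It remains to identify blocks with signals. Let $j_0$ be the first spin of the adiabatic avalanche that contains $j$. The size of this avalanche is bounded in probability. For small $\eta<\varepsilon$, we also have $H_{j_0}>M_{j_0-1}+2\eta\kappa$ with probability close to one. We show that exactly the spins $l<j_0$ are up at
\[
H^*=M_{j_0-1}-D+\eta\kappa .
\]
Here $Z_j=\sum_{l>j}e^{-2(y_l-y_j)/T}$. Given $y_j$, the larger $y_l$ are independent with a bounded density, so $Z_j=O(T/\kappa)$ in probability, and likewise for the neighbouring indices. As long as no spin $l\ge j_0$ has flipped, each has a threshold of at least $H_{j_0}+y_l-y_{j_0}$. The probability that any of them flips by a field $H<H_{j_0}$ is therefore at most
\begin{equation}
(1+Z_{j_0})\,e^{2(H+D-H_{j_0})/T},
\label{early}
\end{equation}
which vanishes at $H^*$.

Conversely, consider a spin $l<j_0$. Once its predecessors are up and $H\ge H_l-D+\eta\kappa/2$, it flips within a further interval $\tau_l$. By the estimate (\ref{wait}), the $\tau_l$ can be taken independent and identically distributed, with mean $o(\kappa)$. All spins $l<j_0$ are then up by the field
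\[
\max_{l<j_0}\,(H_l+\tau_l+\dots+\tau_{j_0-1})-D+\eta\kappa/2 .
\]
The maximal inequality for averages gives $\sup_l(\tau_l+\dots+\tau_{j_0-1})/(j_0-l)=o(\kappa)$ in probability. With (\ref{drift}), the maximum above is $M_{j_0-1}+o(\kappa)$, so this field is below $H^*$.

Condition (\ref{ind}) now holds for $j_0$, with errors measured in units of $\kappa$. The proof of (II) applies to the finitely many blocks of this avalanche, because the relevant $Z_l$ vanish and the limiting spacings have a continuous law. The signal that contains $j$ therefore equals its block with probability tending to one.

For $\sigma<\sigma_c$ we must also account for the spins in $[y_-,y_+]$. The bound (\ref{early}), applied at $y_-$, shows that they stay down until $H={\cal H}(y_-)-o(1)$. A stable state with $n$ spins up requires $H<H_{n+1}$, and ${\cal H}(y)<{\cal H}(y_-)$ inside the interval. The system therefore crosses the interval, up to $o(N)$ spins, in a single step, which does not contribute to $n(s)$. Finally, the sizes add up to $N$, so signals larger than $S\ge3$ contribute at most $(\ln S)/S$ per spin to $\sum\ln s$. Thus $\langle\ln s\rangle$ converges, and so does $\alpha$. This proves (III).

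To prove (IV), put $k=1-m$. From (\ref{P}),
\[
P_m(n;z)=P_1(n;z)\,e^{kz}(me^k)^n,\qquad me^k\le e^{-k^2/2}.
\]
By Stirling's formula, $P_1(n;z)\simeq z\,n^{-3/2}/\sqrt{2\pi}$ uniformly for $0<z\le1$. Values $k>1/2$ thus make an exponentially small contribution to $n(s)$.

For $k\le1/2$, let $\gamma=2k+O(k^2)$ be the root of $m(e^\gamma-1)/\gamma=1$, and put $V(R)=e^{\gamma R}W_m'(R)$. Differentiating (\ref{PK}) gives $V=me^{(m+\gamma)R}$ on $(0,1)$ and
\[
V(R)=\int_0^1me^{\gamma t}\,V(R-t)\,dt\qquad(R>1).
\]
The kernel has unit mass and is at least $1/2$. Hence $V$ stays between two positive constants. Applying the equation on two successive half-intervals shows that the oscillation of $V$ over a unit interval shrinks by a factor of at most $15/16$ for each unit of $R$. It follows that $V(R)$ converges as $R\to\infty$, uniformly in $m$, to a positive continuous function of $m$.

Near $k=0$ the measure $\rho\,dy$ on $\Omega$ is asymptotically proportional to $k^{a-1}dk$. This is because $k$ vanishes linearly at $y_-$ when $\sigma<\sigma_c$, and quadratically at $y=0$ when $\sigma=\sigma_c$. Set $s=\nu s_1$ and $k=t/\sqrt s$. On the range $\varepsilon-1<R<\varepsilon$ of (\ref{exact}), we have $e^{-\gamma R}\to e^{-tx/\sqrt\nu}$, while $(me^k)^{s-1}\to e^{-t^2/2}$. Dominated convergence gives
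\[
n(s)=C\,s^{-\alpha_0}\,[G(x/\sqrt\nu)+o(1)]
\]
for a constant $C>0$, together with a uniform bound $n(s)\le C's^{-\alpha_0}$. Inserting this in (\ref{ML}) gives (\ref{scal}).

The local exponent of the density $\nu^{-\alpha_0}G(z)$, with $z=x/\sqrt\nu$, is
\[
\alpha_0+\frac{zG'(z)}{2G(z)}=\alpha_0-\frac{\langle t\rangle_z}{2},
\]
where the average has weight $t^ae^{-t-t^2/2z^2}$. This average increases strictly with $z$. The ratio of the densities for a larger and a smaller $x$ therefore increases with $\nu$, so $\langle\ln\nu\rangle$ increases with $x$ and $\alpha_*$ decreases. As $z\to\infty$, $z^{a+1}G(z)$ increases to $\Gamma(a+1)$. The density then tends to a multiple of $\nu^{-3/2}$, and $\alpha_*\to3/2$. For small $z$,
\[
\frac{G(z)}{G(0)}=1-gz+O(z^2),\qquad g=\frac{\sqrt2\,\Gamma(1+a/2)}{\Gamma(1/2+a/2)} .
\]
Expanding (\ref{scal}) gives (\ref{log}) with $C_a=2g(\alpha_0-1)^2/(2\alpha_0-1)^2$. This proves (IV).

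Earlier theories of rate effects have mostly been athermal. The single-wall model \cite{ABBM1990} and the superposition analysis of White and Dahmen \cite{White2003} give exponents that are linear in $r$, or constant, for pulses at a given point of the loop. Rate-dependent exponents of the full loop have been studied numerically \cite{Radic2021}. For fibre bundles, which are closely related to the mean-field RFIM, Hemmer and Pradhan showed that finite load steps give the exponent 3 \cite{Hemmer2007}. We accordingly do not claim that $\alpha_0$ is the maximum of $\alpha(r)$. Result (I) concerns faster driving, where the fit is governed by the two tails of the loop. It holds even for $J_{ij}=0$, so correlations between avalanches are not needed to produce a logarithmic dependence.

On the thermal side, several ingredients of (II) are known. The ordering by lowest threshold is that of the magnetization-driven RFIM \cite{Illa2006}, and extremal dynamics is a standard description of low-temperature creep \cite{Ferrero2017}. The activation scale set by $T\ln(1/r)$ appears in work on amorphous solids and fibre bundles \cite{Korchinski2022,Weiss2026}. Splitting of avalanches by a detection threshold was studied in Ref.~\cite{Janicevic2016}, and a crossover from $5/2$ to $3/2$ is known when only the bursts close to failure are recorded \cite{Pradhan2005}. Yao and Jack \cite{Yao2023} observed thermal fragmentation in simulations of the three-dimensional RFIM with reversible flips, and noted that mean-field avalanches survive only at vanishingly small $T$. Results (III) and (IV) solve the mean-field model in this regime. An exponent that falls with temperature has also been seen in simulations of amorphous solids \cite{Rodriguez2026}. The new results here are the law (\ref{fast}), the proof of the reduction (II), the distribution (\ref{exact}), and the exponent (\ref{scal}) with its logarithmic slope.

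The scope of these results should be kept in mind. They concern sizes rather than acoustic amplitudes, and fits without an upper cutoff. Equation (\ref{fast}) is asymptotic in $\ln(Nr/\sigma)$ and may be approached slowly. The sign of the thermal branch is established only in mean field. In three dimensions, (II) reduces that question to the statistics of the single sequence $R_j$, which we have not determined.

In conclusion, the rate dependence of the fitted exponent follows two logarithmic laws of different origin. At fast driving, in any dimension, $1/(\alpha-1)$ grows in proportion to $\ln(Nr/\sigma)$, with a coefficient fixed by the temperature and the tails of the disorder. At slow driving, activation splits avalanches, and the mean-field exponent departs from its adiabatic value in proportion to $T\ln(T/2r)$. In the mean-field model, these laws establish the non-monotonic curve proposed in Ref.~\cite{PR2004}.

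\end{document}
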